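\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caX}{\mathcal{X}}
\newcommand{\oD}{\overline{D}}
\newcommand{\init}{\operatorname{init}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}
\pagestyle{plain}
\title{Positive formulas and Gr\"obner limits for $GL_p\times GL_q$ orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.~Wyser and A.~Yong used divided differences to define polynomials representing the
$GL_p\times GL_q$ orbit closures in the flag variety. We give a cancellation-free combinatorial
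formula for these polynomials, valid for every orbit and in equivariant $K$-theory. Its lowest
terms count the components of a Gr\"obner limit, with multiplicity. Multiplicities are
unavoidable: we construct an orbit whose ideal has no radical initial ideal for any term order.
This disproves the Gr\"obner basis conjecture of Wyser and Yong. We also expand the polynomials
into double Grothendieck polynomials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A formula for the polynomial representatives}
Let $n=p+q$ and let $K=GL_p\times GL_q$ be the block diagonal subgroup of $GL_n(\C)$. The
$K$-orbits $\caO_\gamma$ on $GL_n/B$, and their closures $Y_\gamma$, are indexed by
{\bf $(p,q)$-clans} \cite{Yamamoto}. A clan joins some pairs of the vertices $1,\ldots,n$ by arcs
and puts a sign on every other vertex, with $p-q$ more $+$'s than $-$'s. We write it as a string
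in which equal numbers form an arc. The left end of an arc is an {\bf opener} and the right end
is a {\bf closer}.

Let $\gamma(r)$ be the mate of the vertex $r$, a sign being its own mate. Call $r$ an {\bf ascent}
of $\gamma$ if $\gamma(r)<\gamma(r+1)$ and the vertices $r,r+1$ are not equal signs. In that case
$s_r\gamma$ is formed by joining the two vertices by an arc if they are opposite signs, and by
exchanging them otherwise.

B.~Wyser--A.~Yong \cite{WY} attach a polynomial $\Upsilon^{(\beta)}_\gamma(X;Y)$ to each clan.
For a clan without arcs it is a product of two $\beta$-double Schubert polynomials. The others
are determined by
\[
\Upsilon^{(\beta)}_{s_r\gamma}=\partial_r^{(\beta)}\Upsilon^{(\beta)}_{\gamma}
:=\partial_r\bigl((1-\beta x_{r+1})\Upsilon^{(\beta)}_{\gamma}\bigr)
\qquad\text{($r$ an ascent of $\gamma$)},
\]
where $\partial_r$ is the divided difference in $x_r,x_{r+1}$. Their main theorem says that this
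recurrence is consistent, and that the result specializes to a representative of $Y_\gamma$ in
ordinary and equivariant cohomology and $K$-theory. If $\deg\beta=-1$ then
$\Upsilon^{(\beta)}_\gamma$ is homogeneous of degree $d(\gamma):=\codim Y_\gamma$. They have an
explicit formula when no two arcs of $\gamma$ cross, and they pose the following problem
\cite[Question~1]{WY}:
\begin{quote}
For every clan, write $\Upsilon^{(\beta)}_\gamma$ in a manifestly nonnegative way in terms of
products of the factors $x_k-y_j+\beta x_ky_j$.
\end{quote}
As for $\beta$-double Schubert polynomials, the coefficients should lie in
$\mathbb Z_{\geq0}[-\beta]$.

Our solution uses clans with extra data. A {\bf piece} of a clan is an arc $(i,j)$ with $i<j$, or
a minus sign $(j,j)$. Pieces are ordered componentwise. A {\bf marked clan} $\mu$ is a clan
$\delta$ together with a lower order ideal of pieces, which are called marked. A vertex is marked
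if it lies in a marked piece. We call $r$ an {\bf ascent} of $\mu$, and define $s_r\mu$, in two
cases:
\begin{itemize}
\item[(A1)] $r$ is an ascent of $\delta$. Replace $\delta$ by $s_r\delta$. Marks move with their
pieces, and a new arc is marked if its minus sign was.
\item[(A2)] $r$ is not an ascent of $\delta$, the vertex $r$ is marked, and the vertex $r+1$ is
unmarked and is not a $+$. Erase the mark of the piece containing $r$.
\end{itemize}
Lists of letters $s_r$ are applied from left to right. A list is {\bf reduced} for $\mu$ if each
letter is an ascent when it is reached. We need two operations; Section~2 shows that they are
well-defined.

\smallskip\noindent\emph{Peeling.} Let $\delta$ be a clan on $N$ vertices having an arc $(i,N)$.
Remove these two vertices, mark every piece, append an unmarked $-$, and apply
$s_{N-2},s_{N-3},\ldots,s_i$. The result is a marked clan ${\tt peel}(\delta)$ on $N-1$ vertices.

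\smallskip\noindent\emph{Transition.} Let $k$ be the last marked vertex of $\mu$, and let $c$ be
the largest left end of a marked piece. A vertex before $k$ is a {\bf core} vertex if it is marked
or is a $+$ before $c$. The other vertices before $k$ are {\bf loose}. Say there are $h$ core
vertices, and the loose vertices are $t_1<\cdots<t_l$.

Rearrange the first $k$ vertices as: core vertices, then $k$, then loose vertices, keeping the
order within each group. If $k$ was a closer, it now belongs to an arc $(i,h+1)$; remove these two
vertices and insert a marked $-$ and a $+$ in positions $h$ and $h+1$. Call the result
$\mu_\flat$. Its last marked vertex is a $-$, and erasing that mark gives $\mu_\flat^-$. Consider
the word
\begin{equation}\label{eqn:word}
\underline{s_h},s_{h-1},\ldots,s_i;\quad
\underline{s_{h+1}},\ldots,\underline{s_{h+l}};\quad
(s_h,\ldots,s_{t_1}),(s_{h+1},\ldots,s_{t_2}),\ldots,(s_{h+l-1},\ldots,s_{t_l}).
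\end{equation}
The first of its three groups is omitted if $k$ is a sign. The runs in the third group are
decreasing, and may be empty. Let ${\tt Del}(\mu)$ be the set of underlined letters whose
deletion leaves a word that is reduced for $\mu_\flat^-$. For $J\subseteq{\tt Del}(\mu)$, delete
$J$ from (\ref{eqn:word}) and apply what remains to $\mu_\flat^-$. The result is $\mu_J$. All its
marked vertices precede $k$.

\smallskip
Let $\widehat\gamma$ be the clan on $3n$ vertices obtained by surrounding $\gamma$ with $n$ nested
arcs. A {\bf history} $\caH$ of $\gamma$ is a sequence of choices in the following procedure, which
also builds a {\bf diagram} $P(\caH)\subseteq[n]\times[n]$. Start from $\widehat\gamma$, and for
$j=1,\ldots,n$ carry out round $j$:
\begin{itemize}
\item If $j=p+1$, reverse all signs.
\item Peel the current clan.
\item While the current marked clan $\mu$ has a last marked vertex $k$, choose
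$J\subseteq{\tt Del}(\mu)$ and $\epsilon\in\{0,1\}$ with $(J,\epsilon)\neq(\emptyset,0)$.
Replace $\mu$ by $\mu_J$. If $\epsilon=1$, add $(j,k-n)$ to the diagram.
\end{itemize}
We require the first $n$ vertices to remain openers throughout, and the final clan to consist of
$n$ nested arcs. Let ${\tt Hist}(\gamma)$ be the set of histories.

\begin{Theorem}\label{thm:main}
For every $(p,q)$-clan $\gamma$, each history satisfies $|P(\caH)|\geq d(\gamma)$, and
\[
\Upsilon^{(\beta)}_\gamma(X;Y)=\sum_{\caH\in{\tt Hist}(\gamma)}(-\beta)^{|P(\caH)|-d(\gamma)}
\prod_{(j,k)\in P(\caH)}(x_k-y_j+\beta x_ky_j).
\]
\end{Theorem}

\begin{Example}
Let $\gamma=1212$, so $d(\gamma)=1$. We display only the vertices $5,\ldots,8$, and write $R$ for a
closer whose mate lies further left. The first peeling gives $1{-}1R$ with the arc $11$ marked.
Here ${\tt Del}(\mu)$ has two elements, and the four $\mu_J$ are the unmarked clans
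\[
1{-}1R,\qquad {-}11R,\qquad 11{-}R,\qquad {-}{+}{-}R.
\]
Continuing, one finds $15$ histories. Their diagrams are the nonempty subsets of
$\{(1,3),(2,1),(3,2),(4,1)\}$. At $\beta=0$ we obtain
\[
(x_3-y_1)+(x_1-y_2)+(x_2-y_3)+(x_1-y_4),
\]
which agrees with the table in \cite{WY}.\qed
\end{Example}

\subsection{Further results and earlier work}
Let $M_\gamma\subseteq{\rm Mat}_{n\times n}$ be the closure of the preimage of $Y_\gamma$ in $GL_n$,
and let $I(M_\gamma)\subseteq\C[z_{jk}]$ be its prime ideal. Wyser--Yong define an ideal of minors
$I_\gamma\subseteq I(M_\gamma)$, recalled in Section~\ref{sec:proof}. For non-crossing $\gamma$
they prove that the two ideals agree, that the minors are a Gr\"obner basis, and that the terms of
their formula index the components of the limit \cite[Theorem~3.2]{WY}. The last statement extends
to all clans once multiplicities are allowed.

\begin{Theorem}\label{thm:limit}
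Let $\prec$ be the lexicographic order with
$z_{1n}\succ\cdots\succ z_{11}\succ z_{2n}\succ\cdots\succ z_{n1}$. For every clan $\gamma$, the
minimal primes of $\init_\prec I(M_\gamma)$ are the ideals $\langle z_{jk}:(j,k)\in P\rangle$, where
$P$ is the diagram of a history and $|P|=d(\gamma)$. The multiplicity of this prime is the number
of histories with diagram $P$.
\end{Theorem}

In \cite[Conjecture~3.8]{WY} it is predicted that the generators of $I_\gamma$ are a Gr\"obner basis
for some lexicographic order depending on $\gamma$; this was checked there for $n\leq6$. The
prediction would give a reduced limit. It fails, and no change of order or of generators repairs it.

\begin{Theorem}\label{thm:counter}
There is a clan $\gamma$ such that, for every term order, neither $\init I(M_\gamma)$ nor
$\init I_\gamma$ is radical. In particular, the generators of $I_\gamma$ are not a Gr\"obner basis
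for any term order.
\end{Theorem}

The proof uses Ramsey theory, so the clan is very large. We do not address whether $I_\gamma$
itself is radical.

Wyser--Yong also ask for the expansion of $\Upsilon^{(\beta)}_\gamma$ into $\beta$-double Schubert
polynomials \cite[Question~2]{WY}. They note that for $Y=0$ both of their questions are answered by
work of M.~Brion \cite{Brion} and A.~Knutson \cite{Knutson}. For $\beta=0$, the second question was
settled by Y.~Chen--N.~Fan--R.~Xiong--M.~Yao \cite{CFXY}. Their coefficients are polynomials in
the differences $y_i-y_j$, so their expansion is not of the form in Theorem~\ref{thm:main}.
Theorem~\ref{thm:schubert} adapts their method to all $\beta$.

Several ideas below come from Schubert polynomial theory. The Gr\"obner viewpoint is that of
A.~Knutson--E.~Miller \cite{KM}, and we degenerate one variable at a time as in \cite{KMY}. Our
transition is modeled on that of A.~Lascoux \cite{Lascoux}. Theorem~\ref{thm:limit} parallels the
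theorem of P.~Klein--A.~Weigandt \cite{KW} that bumpless pipe dreams count components of certain
diagonal limits with multiplicity. Orbits involving one extra vector, and their description by
marked objects, appear in \cite{MWZ,Travkin}. The passage from $\gamma$ to $\widehat\gamma$ is in
the spirit of \cite{Fulton}, and of the comparison of type $D$ quiver loci with $K$-orbit closures
by R.~Kinser--J.~Rajchgot \cite{KR}.

\subsection{Organization}
Section~2 attaches a variety to each marked clan, interprets peeling and transition, and proves
Theorem~\ref{thm:main}. Section~3 proves Theorems~\ref{thm:limit} and~\ref{thm:counter}. Section~4
gives the Schubert expansion.

\section{Marked clans and equivariant $K$-theory}

In this section $\beta=1$. We write $D_r=\partial_r^{(1)}$ and $\oD_r=D_r-1$. The $D_r$ satisfy the
braid relations, and $D_r\oD_r=0$.

We work in spaces of matrices, equivariantly for the torus that scales rows and columns. For an
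irreducible torus-stable subvariety $Z$, let $[Z]$ be the $K$-theoretic pushforward of the structure
sheaf of an equivariant resolution of $Z$. This does not depend on the resolution, it commutes with
smooth pullback, and it equals $[\caO_Z]$ if $Z$ has rational singularities. Let $P_r\supset B$ be
the minimal parabolic subgroup, acting on columns, and suppose $Z$ is $B$-stable. The push-pull
description of $D_r$ gives
\begin{equation}\label{eqn:demazure}
D_r[Z]=[ZP_r]\quad\text{if $ZP_r=Z$, or if $Z\times^BP_r\to ZP_r$ is birational.}
\end{equation}
We use two known facts: every $Y_\gamma$ has rational singularities, and at an ascent of $\gamma$
the map in (\ref{eqn:demazure}) is birational onto the variety of $s_r\gamma$
(\cite{Brion}; see also \cite[Section~2.3]{WY}). At a non-ascent the variety of $\gamma$ is
$P_r$-stable.

\subsection{The variety of a marked clan}
Declare each row of an $N\times N$ matrix to be {\bf upper} or {\bf lower}, and let $K$ be the
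corresponding product of two general linear groups. For $g\in GL_N$, let $V^-$ be the kernel of the
upper rows and $V^+$ the kernel of the lower rows. Let $F_\bullet$ be the standard flag of $\C^N$.
By the description of orbit representatives in \cite{Yamamoto}, $gB\in\caO_\delta$ if and only if
there is an {\bf adapted basis} $f_1,\ldots,f_N$ of $\C^N$. This means that
\begin{itemize}
\item $F_r=\langle f_1,\ldots,f_r\rangle$ for all $r$;
\item $f_r\in V^\pm$ if the vertex $r$ has sign $\pm$; and
\item $f_j\in V^-$ and $f_i-f_j\in V^+$ for each arc $(i,j)$.
\end{itemize}
We then say that $g$ has type $\delta$. The vectors $v_\pi=f_j$, for the pieces $\pi=(i,j)$, form a
basis of $V^-$. Those with $\pi\leq(i,j)$ span $V^-\cap F_j\cap(F_i+V^+)$. So for a marking $\mu$
of $\delta$, the span $W_\mu(g)$ of the marked $v_\pi$ is independent of the adapted basis.

Let $\caX_N=GL_N\times\C^N$ be the space of pairs $(g,a)$, where $a=(a_1,\ldots,a_N)$ is an extra
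row. Let $\widetilde K$ be the group generated by $K$, scaling $a$, and adding upper rows to $a$.
Define the irreducible variety
\[
Z_\mu=\overline{\{(g,a): g\text{ has type }\delta,\ a|_{W_\mu(g)}=0\}}\subseteq\caX_N,
\]
and put $[\mu]=[Z_\mu]$ and $\codim\mu=\codim Z_\mu$. Let $\xi_r$ be the class of $\{a_r=0\}$ and
let $u_r=1-\xi_r$. From the formula for $D_r$,
\begin{equation}\label{eqn:leibniz}
D_r(u_rf)=u_{r+1}\oD_rf,\qquad D_r(u_tf)=u_tD_rf\quad(t\neq r,r+1).
\end{equation}

\begin{Lemma}\label{lemma:orbits}
The $Z_\mu$ are the closures of the $\widetilde K\times B$-orbits on $\caX_N$. Their classes are
linearly independent over $\mathbb Z$, both in equivariant cohomology and in $K$-theory.
\end{Lemma}
\begin{proof}
An orbit is an isomorphism class of data $(F_\bullet,V^+,V^-,a|_{V^-})$. If $\pi'=(i',j')$ is below
$\pi=(i,j)$, we may replace $f_j$ by $f_j+tf_{j'}$ and, if $\pi$ is an arc, $f_i$ by $f_i+tf_{i'}$.
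The basis remains adapted. Using these changes and rescaling, we can arrange that $a(v_\pi)=1$ on
an antichain and $a(v_\pi)=0$ elsewhere. The orbit is then dense in $Z_\mu$, where the unmarked
pieces are those weakly above an element of the antichain.

The rational equivariant cohomology of an orbit is that of a classifying space, so it vanishes in
odd degrees. Hence the Gysin sequences of the orbit stratification are short exact, and the
fundamental classes are independent. They remain so on restriction to the maximal torus. They are
the lowest order terms of the $K$-classes, which are therefore independent too.
\end{proof}

\begin{Lemma}\label{lemma:hecke}
If $r$ is an ascent of $\mu$, then $s_r\mu$ is a marked clan of codimension $\codim\mu-1$, and
$D_r[\mu]=[s_r\mu]$. Otherwise $D_r[\mu]=[\mu]$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lemma:orbits}, $Z_\mu P_r=Z_\nu$ for some $\nu$. We find $\nu$ by varying $F_r$
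between $F_{r-1}$ and $F_{r+1}$, and then use (\ref{eqn:demazure}).

Suppose $r$ is an ascent of $\delta$, and let $g$ have type $s_r\delta$. Exactly one choice of $F_r$
has type $\delta$. An adapted basis for it is obtained by exchanging $f_r$ and $f_{r+1}$ or, if an
arc was created, by using $f_{r+1}$ and $f_r-f_{r+1}$ in the appropriate order. The vectors $v_\pi$
do not change. This gives (A1), with birationality.

Otherwise the general choice $F_{r-1}+\langle f_r+tf_{r+1}\rangle$ again has type $\delta$. If one
of $r,r+1$ is a $+$, or if they form an arc, it has an adapted basis with the same $v_\pi$ up to
scalars. If $r$ and $r+1$ lie in distinct pieces $\pi$ and $\pi'$, it has one in which $v_\pi$
becomes $v_\pi+tv_{\pi'}$ and the other $v$'s are unchanged. So $W_\mu$ varies with $t$ exactly in
case (A2). In that case a general $a$ vanishing on the other marked vectors vanishes on
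$v_\pi+tv_{\pi'}$ for exactly one $t$. This gives (A2), with birationality. In the remaining cases
$Z_\mu$ is $P_r$-stable.
\end{proof}

The next observation is immediate from (A1) and (A2).

\begin{Lemma}\label{lemma:travel}
Suppose the vertex $r+1$ is an unmarked minus sign or an unmarked opener, and the vertex $r$ is
marked or is a $+$. Then $r$ is an ascent. After applying $s_r$, the vertex $r$ is an unmarked minus
sign or an unmarked opener, and no earlier vertex has lost its mark.\qed
\end{Lemma}

In particular, the word in the definition of ${\tt peel}(\delta)$ is reduced. Define
\[
\iota:\caX_{N-1}\to GL_N,\qquad \iota(g,a)=\begin{pmatrix}g&0\\a&1\end{pmatrix},
\]
where the new row is declared to be upper.

\begin{Proposition}\label{prop:peel}
Let $\delta$ have an arc $(i,N)$, and let $G_\delta\subseteq GL_N$ be the closure of the set of
matrices of type $\delta$. Then $\iota^{-1}(G_\delta)=Z_{{\tt peel}(\delta)}$, the codimensions
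agree, and $\iota^*[G_\delta]=[{\tt peel}(\delta)]$.
\end{Proposition}
\begin{proof}
The map $\caX_{N-1}\times B\to GL_N$ is smooth, so it suffices to prove the equality of sets.

First let $i=N-1$, and let $\delta^\circ$ be the clan on the other $N-2$ vertices. If $\iota(g,a)$
has type $\delta$, the ranks of its upper rows and of its lower rows on $F_{N-2}$ add up to $N-2$.
Since $g$ is invertible, deleting $a$ cannot lower the first rank. So $g$ has type
$(\delta^\circ,-)$, and $a$ vanishes on $V^-\cap F_{N-2}$. Conversely, for any such pair the type of
$\iota(g,a)$ begins with $\delta^\circ$, so $\iota(g,a)\in G_\delta$. Taking closures proves this
case.

In general, $\delta$ is reached from this case by the ascents $s_{N-2},\ldots,s_i$. The map $\iota$
commutes with the corresponding groups $P_r$, so Lemma~\ref{lemma:hecke} and its proof apply.
\end{proof}

\subsection{The transition identity}

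\begin{Proposition}\label{prop:transition}
Let $k$ be the last marked vertex of $\mu$. Then $\mu_\emptyset$ is $\mu$ with the mark at $k$
erased. For every $J\subseteq{\tt Del}(\mu)$ the word defining $\mu_J$ is reduced, so
$\codim\mu_J=\codim\mu+|J|-1$. Moreover,
\begin{equation}\label{eqn:transition}
[\mu]=\sum_{(J,\epsilon)\neq(\emptyset,0)}(-1)^{|J|+\epsilon-1}\,\xi_k^{\epsilon}\,[\mu_J],
\end{equation}
where $J\subseteq{\tt Del}(\mu)$ and $\epsilon\in\{0,1\}$.
\end{Proposition}
\begin{proof}
The definitions and the order ideal condition give four facts about $\mu$.
\begin{itemize}
\item[(a)] Loose vertices before $c$ are openers.
\item[(b)] Core vertices after $c$ are closers, with mates at or before $c$.
\item[(c)] A loose opener before the mate of $k$ has its mate after $k$.
\item[(d)] If a loose closer precedes a core closer, the loose one has the larger mate.
\end{itemize}
By these facts, (\ref{eqn:word}) takes $\mu_\flat$ to $\mu$ by steps of kind (A1). The first group
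rebuilds the arc of $k$, the second carries $k$ across the loose vertices, and the third returns
those to their places by exchanges. The same steps take $\mu_\flat^-$ to $\mu$ with the mark at $k$
erased.

Let $k_0$ be the last marked vertex of $\mu_\flat$. It is a minus sign and no arc passes over it.
So $V^-\cap F_{k_0-1}$ and $V^-\cap F_{k_0}$ have constant dimension on the closure of the orbit of
the underlying clan. They are vector bundles there, with quotient $F_{k_0}/F_{k_0-1}$. Their
annihilators are $Z_{\mu_\flat^-}$ and $Z_{\mu_\flat}$. Pulling back to a resolution of the base
gives $[\mu_\flat]=(1-u_{k_0})[\mu_\flat^-]$.

Now apply the operators of (\ref{eqn:word}) and use (\ref{eqn:leibniz}). We get
$[\mu]=[\mu_\emptyset]-u_kE$. Here $E$ is obtained from $[\mu_\flat^-]$ by applying
(\ref{eqn:word}), with $\oD_r$ for the underlined letters and $D_r$ for the others. It remains to
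prove the reducedness assertion and the identity
\begin{equation}\label{eqn:E}
E=\sum_{J\subseteq{\tt Del}(\mu)}(-1)^{|J|}[\mu_J].
\end{equation}

Call the underlined $s_{h+e}$ letter $e$. Let $w_e$ be the loose vertex that came from $t_e$, and
let $w_0$ be the inserted $+$, if there is one. By Lemma~\ref{lemma:hecke}, an underlined letter
kills a term unless it is an ascent. At an ascent it is either applied, or deleted with a factor
$-1$. If letter $0$ is deleted, the rest of the first group consists of ascents by
Lemma~\ref{lemma:travel}.

The second group involves only unmarked vertices. The {\bf runner} is the vertex in position $h+e$
just before letter $e$. If letter $e$ is applied, the runner passes $w_e$, and becomes a closer if
the two are signs. If letter $e$ is deleted, the runner stops and $w_e$ becomes the runner. For
$e\leq f$, say that $e$ {\bf reaches} $f$ if letters $e+1,\ldots,f$ are ascents when only letter
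$e$ is deleted.

\begin{Claim}\label{claim:run}
The term with deleted set $J$ survives the second group if and only if every element of $J$
reaches $l$.
\end{Claim}
\begin{proof}
An opener can pass only openers with larger mates. So once an opener has been the runner, all later
runners are openers. Until then, the loose openers keep their order. It follows that the
comparisons made by the runner $w_e$ do not depend on earlier deletions. Thus $J$ survives exactly
when each element reaches the next and the last reaches $l$. It suffices to show that reaching is
transitive.

Let $e<e'$, where $e$ reaches $e'$ and $e'$ reaches $f$. Compare the runners started at $e$ and at
$e'$, just after letter $e'$. They occupy the same position, and the first has a strictly smaller
mate. If the second has an ascent with the next vertex, so does the first. (Equal signs cannot
interfere: if the first runner is a sign, the second runner and the next vertex are openers.) The
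strict inequality persists after this step. Hence $e$ reaches $f$.
\end{proof}

In the third group, run $f$ starts with the vertex in position $h+f$, which we call
{\bf traveler} $f$. The run crosses the places of those core vertices that follow $t_f$ in $\mu$.
Fix a surviving $J$, and let $e$ be its least positive element, if there is one.

\begin{Claim}\label{claim:shuffle}
Every letter of the third group is an ascent, except possibly in run $e$ when $k$ is a closer and
$t_e<c$.
\end{Claim}
\begin{proof}
Suppose $t_e<c$. Then $w_e$ is an opener that reaches $l$. With (a), this shows that all loose
vertices are openers, so their mates lie after $k$. Every traveler other than $e$ is such an opener
and moves by exchanges. If $k$ is a sign, traveler $e$ is an unmarked $-$ and
Lemma~\ref{lemma:travel} applies.

Now suppose $t_e>c$ or $J\subseteq\{0\}$. If $t_f<c$, traveler $f$ is the opener $w_f$. Its mate
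lies beyond the core, so it moves by exchanges; here (c) is used if it has to pass the mate of $k$.
If $t_f>c$, the run crosses only closers, by (b).

Compared with the undeleted word, the mates of these closers can only have moved left. For the
first group this holds because each opener met there is either passed or itself carried left. We
check that it remains true as we treat the possible travelers with $t_f>c$.
\begin{itemize}
\item A sign or an opener passes any closer by an exchange.
\item A closer created in the second group has its mate after $c$. It moves by exchanges, by (b).
\item A loose closer still has its original mate, which is already in place. It crosses only places
that it crosses in the undeleted word. It moves by exchanges, by (d).
\item The closer $k$ is traveler $e$ when $0\notin J$. It is unmarked, and the closers it meets are
still marked. Each step is therefore (A1) or (A2), and the vertex that travels on is an unmarked
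closer. A step (A2) leaves behind the closer with the smaller mate.\qedhere
\end{itemize}
\end{proof}

Consider the exceptional case, in which $k$ is a closer and $t_e<c$. All loose vertices are
openers, so $0$ reaches $l$, and the surviving sets come in pairs $J$, $J\cup\{0\}$ with
$0\notin J$. The other travelers move by exchanges and are not crossed by run $e$. We may ignore
them, and compare the two terms by means of
\[
E_b=(D_b\cdots D_h)(D_i\cdots D_{h-1})\,\oD_h\,[\mu_\flat^-]=[\nu]-[\nu'].
\]
Here $b-1$ is the number of core vertices before $t_e$, and $\nu,\nu'$ come from applying and
deleting letter $0$, respectively.

\begin{Claim}\label{claim:pair}
Either $E_b=0$, or the words producing $\nu$ and $\nu'$ are both reduced.
\end{Claim}
\begin{proof}
The relation $D_rD_{r-1}\oD_r=\oD_{r-1}D_rD_{r-1}$ gives, for $i<b\leq h+1$,
\begin{equation}\label{eqn:pair}
E_b=(D_i\cdots D_{b-2})\,\oD_{b-1}\,(D_bD_{b-1})\cdots(D_hD_{h-1})[\mu_\flat^-].
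\end{equation}
Also $E_{b-1}=D_{b-1}E_b$. Since $D_i\oD_i=0$, we have $E_b=0$ for $b\leq i$. Assume $E_b\neq0$,
so that $E_{b'}\neq0$ for $b\leq b'\leq h+1$.

In (\ref{eqn:pair}) a pair of vertices moves left, starting from $(-,+)$ in positions $h,h+1$.
Suppose it is in positions $r,r+1$. Then $r$ is an ascent, because $E_{r+1}\neq0$. We show by
descending induction that the vertex $r$ is an unmarked minus sign or opener, that $r+1$ is a $+$
or an unmarked opener, and that each earlier vertex is marked or a $+$.

By Lemma~\ref{lemma:travel}, the next letter $s_{r-1}$ is an ascent. If it is of kind (A2), the pair
is unchanged, so $s_r$ is an ascent. If it creates an arc, position $r$ now holds a closer, so $s_r$
is an ascent. If it is an exchange and the vertex $r+1$ is an opener, Lemma~\ref{lemma:travel}
applies to $s_r$. If it is an exchange and the vertex $r+1$ is a $+$, then the pair was $(-,+)$ and
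the exchanged vertex is a closer, so again $s_r$ is an ascent. In each case the new pair has the
stated form.

Finally $\oD_{b-1}$ acts at an ascent. Both resulting terms have an unmarked minus sign or opener in
position $b-1$, so the remaining letters are ascents. Thus the two terms of (\ref{eqn:pair}) come
from reduced words. By Lemma~\ref{lemma:orbits} they are $[\nu]$ and $[\nu']$. The original words
have the same lengths, so they are reduced as well.
\end{proof}

If $E_b=0$ then $\nu=\nu'$, by Lemma~\ref{lemma:orbits}. The terms $J$ and $J\cup\{0\}$ cancel, and
the longer word is not reduced, so $e\notin{\tt Del}(\mu)$. If $E_b\neq0$, both terms come from
reduced words, and the same is true when $e$ is replaced by any larger letter that reaches $l$.
Together with Claims~\ref{claim:run} and~\ref{claim:shuffle}, this shows that the sets that survive
and do not cancel are exactly the subsets of ${\tt Del}(\mu)$, and that their words are reduced.
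This proves (\ref{eqn:E}).
\end{proof}

\subsection{Passing from classes to polynomials}\label{sec:proof}
For a $(p,q)$-clan the first $p$ rows are upper. Write column $t$ of a matrix as
$c_t=c_t^++c_t^-$, where $c_t^+$ is supported in the upper rows and $c_t^-$ in the lower rows. Let
$\gamma^\pm(t)$ count the openers and the signs $\pm$ among the first $t$ vertices. Let
$\gamma(s;t)$ count the arcs $(i,j)$ with $i\leq s$ and $j>t$. The ideal $I_\gamma$ of \cite{WY} is
generated by minors expressing the conditions
\begin{equation}\label{eqn:rank}
\begin{split}
\rank(c_1^\pm,\ldots,c_t^\pm)&\leq\gamma^\pm(t),\\
\rank(c_1^+,c_1^-,\ldots,c_s^+,c_s^-,c_{s+1},\ldots,c_t)&\leq t+\gamma(s;t)\qquad(s<t).
\end{split}
\end{equation}
On $GL_n$ these inequalities define the preimage of $Y_\gamma$ \cite{Wyser}, and the equalities
define the preimage of $\caO_\gamma$ \cite{Yamamoto}.

Let $w_0$ be the $n\times n$ antidiagonal permutation matrix. Let $S_0\cong{\rm Mat}_{n\times n}$
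be the set of matrices
\[
\widehat z=\begin{pmatrix}I&w_0&0\\ I&0&0\\ 0&z&w_0\end{pmatrix}\in GL_{3n}.
\]
The first block row is upper, the second is lower, and the rows of $z$ keep their types. Delete the
first $j$ rows of the third block and the last $j$ columns to obtain $S_j\subseteq GL_{3n-j}$. Up to
the order of rows, $\iota$ identifies $S_{j-1}$ with $S_j\times\C^n\subseteq\caX_{3n-j}$. Here
$a_{n+k}=z_{jk}$ for $k\in[n]$, and the other entries of $a$ vanish. The torus action on $z$ extends
to row and column scalings of $\widehat z$ that fix its constant entries. So equivariant classes
restrict to Laurent polynomials on each $S_j$. In the variables of \cite{WY}, the hyperplane
$\{z_{jk}=0\}$ has class $x_k-y_j+x_ky_j$.

Let $Q_j\subseteq GL_{3n-j}$ be the standard parabolic subgroup with block sizes
$n,1,\ldots,1,n-j$.

\begin{Lemma}\label{lemma:slice}
The multiplication map $K\times S_j\times Q_j\to GL_{3n-j}$ is smooth. As sets,
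$G_{\widehat\gamma}\cap S_0=V(I_\gamma)=M_\gamma$. The restriction of $[G_{\widehat\gamma}]$ to
$S_0$ is $[\caO_{M_\gamma}]=\Upsilon^{(1)}_\gamma$.
\end{Lemma}
\begin{proof}
We clear an arbitrary tangent vector at a point of $S_j$. The first $n$ columns are cleared using
$K$, and the last $n-j$ using $Q_j$. In the middle columns, the second block row is cleared by
adding the first $n$ columns. The first block row is cleared by letting one element of $GL_n$ act on
both of the first two block rows, and its inverse on the first block column. What remains is
tangent to $S_j$. This proves smoothness.

For $\widehat\gamma$, the conditions (\ref{eqn:rank}) with an index outside $(n,2n]$ are vacuous. On
$\widehat z$ the others are the conditions for $\gamma$ on $z$. So
$G_{\widehat\gamma}\cap S_0=V(I_\gamma)$. The variety $G_{\widehat\gamma}$ is $Q_0$-stable, since
the added arcs are nested. By smoothness, its open $K\times Q_0$-orbit meets $S_0$ in a dense subset
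of $V(I_\gamma)$. The ranks with indices in $[n,2n]$ are constant on this orbit. They force $z$ to
be invertible of type $\gamma$. Hence $V(I_\gamma)=M_\gamma$.

Smoothness also shows that $M_\gamma$ has rational singularities and that $[G_{\widehat\gamma}]$
restricts to $[\caO_{M_\gamma}]$. By (\ref{eqn:demazure}), these classes satisfy the recurrence
defining $\Upsilon^{(1)}_\gamma$. They have the correct initial values by \cite[Theorem~3.2]{WY}.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:main}:}
We first check that, throughout the procedure, the vertices after $2n$ are unmarked closers of
mutually nested arcs. No ascent destroys a nesting of two arcs. During a peeling, the moving vertex
passes these closers by exchanges. It then meets each of their openers while itself having a smaller
mate, so it erases their marks. A transition with $k\leq2n$ does not move these closers, and
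$\mu_\flat$ has their openers in the same order as $\mu$. This proves the assertion. Therefore each
peeling is defined, and $n<k\leq2n$ in each transition.

Start from $[G_{\widehat\gamma}]|_{S_0}=\Upsilon^{(1)}_\gamma$. In round $j$, apply
Proposition~\ref{prop:peel}, and then Proposition~\ref{prop:transition} until no marks remain,
restricting all classes to $S_{j-1}$. Reversing the signs before round $p+1$ interchanges the words
upper and lower, so the row being removed is always upper. An unmarked clan $\delta$ has variety
$G_\delta\times\C^{3n-j}$. It contributes $[G_\delta]|_{S_j}$, which is the input for the next round.

If one of the first $n$ vertices is not an opener, the variety misses the slice by
(\ref{eqn:rank}), and the term is zero. The last slice $S_n$ is a single point of the open orbit,
whose clan consists of $n$ nested arcs. That clan contributes $1$, and any other contributes $0$.
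The remaining terms are thus indexed by histories.

A choice $(J,\epsilon)$ increases the sum of the codimension and the size of the diagram by
$|J|+\epsilon-1\geq0$. This is the exponent of $-1$ in (\ref{eqn:transition}). The sum starts at
$d(\gamma)$ and ends at $|P(\caH)|$. This proves the theorem for $\beta=1$, and homogeneity restores
$\beta$.\qed

\section{Gr\"obner limits of the orbit closures}

\subsection{Geometric meaning of the histories}\mbox{}

\smallskip\noindent\emph{Proof of Theorem~\ref{thm:limit}:}
A lexicographic limit is computed by degenerating one variable at a time, from largest to smallest.
The cycle of a flat limit depends only on the cycle being degenerated, and does so additively.
Limits of varieties are equidimensional. So it suffices to follow cycles.

Let $k$ be the last marked vertex of $\mu$. The coordinates $a_r$ with $r>k$ are free on $Z_\mu$.
Degenerating them does nothing, and we omit them. Then $Z_{\mu_\emptyset}=\Pi\times\C$ for a variety
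$\Pi$, the last coordinate being $a_k$. The variety $Z_\mu$ is the closure of the graph of a rational
function $\varphi$ on $\Pi$. This function is found by solving $a(v_\pi)=0$ for $a_k$, where $\pi$ is
the piece ending at $k$. The limit of $Z_\mu$ with respect to $a_k$ is the cycle
\[
\Pi\times\{0\}+\Lambda\times\C,
\]
where $\Lambda$ is the projection to $\Pi$ of the divisor at infinity of the closed graph in
$\Pi\times\mathbb P^1$. Indeed, on a modification of $\Pi$ where $\varphi$ is a morphism to
$\mathbb P^1$, the graph has local equation $\varphi_1a_k-\varphi_0$, with limit $\varphi_1a_k$.
Pushing forward gives the stated cycle.

Suppose a connected group of row and column operations preserves $Z_\mu$, $F_{k-1}$ and $F_k$. It
acts on $a_k$ by affine maps, so it preserves the section at infinity. It therefore preserves $\Pi$
and each component of $\Lambda$. Taking the group $\widetilde K\times B$, we see that
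$\Lambda\times\C$ is a sum of varieties $Z_\nu$. Degeneration preserves equivariant cohomology
classes. The lowest order part of (\ref{eqn:transition}) and Lemma~\ref{lemma:orbits} now give
\begin{equation}\label{eqn:polar}
\Lambda\times\C=\sum_{e\in{\tt Del}(\mu)}Z_{\mu_{\{e\}}}.
\end{equation}

We apply this to the marked clans arising from $\widehat\gamma$. The variety $G_{\widehat\gamma}$ is
$Q_0$-stable, and $\iota^{-1}$ takes $Q_{j-1}$-stable varieties to $Q_j$-stable ones. By the previous
paragraph, every variety obtained in round $j$ is $Q_j$-stable. It is also stable under translation
of the $a_r$ with $r>2n$. The slice $S_{j-1}\subseteq\caX_{3n-j}$ is transverse to the orbits of the
group generated by $\widetilde K\times Q_j$ and these translations. This follows from
Lemma~\ref{lemma:slice}, since $a_1,\ldots,a_n$ can be cleared by adding upper rows.

By smooth base change, the description of $Z_\mu$ as a graph, and formula (\ref{eqn:polar}), remain
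valid on the slice. So the successive limits of $M_\gamma$ follow the choices $(\emptyset,1)$ and
$(\{e\},0)$, each with multiplicity one, and the first choice imposes $z_{j,k-n}=0$. The histories
using only these choices are those with $|P(\caH)|=d(\gamma)$.\qed

\subsection{A clan with no reduced limit}
By Schur's theorem \cite{GRS}, there is an $L$ such that every $4$-coloring of $[L]$ has a
monochromatic triple $e<f<e+f$. Put $g=L(4L-1)$ and $m=g+L$. Define a clan on $2m$ vertices,
from left to right, as follows:
\begin{itemize}
\item $g$ openers;
\item $L$ {\bf blocks}, each consisting of one opener followed by $4L-1$ closers, where these closers
are matched to the first $g$ vertices by nested arcs;
\item $L$ closers, matched in any way to the openers of the blocks.
\end{itemize}
Let $\gamma$ be this clan followed by $N$ plus signs and $N$ minus signs, so that $p=q=m+N$. By
Ramsey's theorem we may take $N$ so large that every coloring of the pairs in $[m+N]$ with $(2m)!$
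colors has a monochromatic subset of size $m$.

\smallskip\noindent\emph{Proof of Theorem~\ref{thm:counter}:}
Fix a term order $\prec$. Two rows $\rho<\rho'$ define a total order on the first $2m$ columns, in
which $s$ precedes $t$ if $z_{\rho s}z_{\rho't}\succ z_{\rho t}z_{\rho's}$. Choose $m$ upper rows,
all pairs of which give the same order $<_+$. Every minor in these rows and columns then has its
diagonal as lead term, once the columns are sorted by $<_+$. Likewise choose $m$ lower rows with a
common order $<_-$.

Color each column in a block by recording on which side of column $1$ it lies in $<_+$ and in $<_-$.
Each block has $L$ columns of one color; give the block that color. Choose blocks $e<f<e+f$ of the
same color. From them choose sets $\Sigma_1,\Sigma_2,\Sigma_3$ of columns of that color, of sizes
$e+1$, $f-e+1$ and $e+1$ respectively. Let $\Gamma=[g-1]$.

Consider the submatrix with columns $\Gamma\cup\Sigma_1\cup\Sigma_2\cup\Sigma_3$, using $g+e+1$ of
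the chosen upper rows and $g+f$ of the chosen lower rows. Let $R$ be the polynomial ring in its
entries, and let $\mathfrak p=I(M_\gamma)\cap R$. The ring $R$ is a sum of graded pieces for the
grading by rows and columns, so $\init\mathfrak p=\init I(M_\gamma)\cap R$. We will show that
$\init\mathfrak p$ is not radical. Define two determinants of size $2g+e+f+1$ in $R$:
\[
\Delta=\det(c^+_\Gamma,c^-_\Gamma,c_{\Sigma_1},c_{\Sigma_2},c_{\Sigma_3}),\qquad
\Delta'=\det(c^+_\Gamma,c^-_\Gamma,c^+_{\Sigma_1},c^-_{\Sigma_1},c_{\Sigma_2}).
\]

\begin{Claim}
The polynomial $\Delta'$ is irreducible and does not divide $\Delta$, and
$\mathfrak p=\langle\Delta,\Delta'\rangle$.
\end{Claim}
\begin{proof}
Setting rows or columns to zero preserves $M_\gamma$. So the prime $\mathfrak p$ is the ideal of the
points of $M_\gamma$ supported on the submatrix. By Lemma~\ref{lemma:slice} these points are
described by (\ref{eqn:rank}).

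Write $\tau+\phi(\tau)$ for the number of chosen columns in the first $\tau$ blocks. Then
\[
\phi(0)=0,\qquad\phi(e)=1,\qquad\phi(f)=2,\qquad\phi(e+f)=3.
\]
At the other arguments, $\phi(\tau)\leq0$ for $\tau<f$, and $\phi(\tau)\leq1$ for $f<\tau<e+f$.

The conditions with $t\leq g$ are vacuous. Those with $t$ beyond the blocks hold because the bound
is at least the number of rows. Let $t$ lie in block $\tau$. The first line of (\ref{eqn:rank}) has
bound $g+\tau$. It holds by counting columns if $\tau<f$, and by counting rows if $\tau\geq f$.

In the second line, nesting shows that a condition with $s<g$ is vacuous or follows from the one
with $s=g$. So let $s$ lie in block $\sigma\leq\tau$, where $\sigma=0$ means $s=g$. The bound is
$2g+\sigma+\tau$, and there are at most $2g-2+\sigma+\tau+\phi(\sigma)+\phi(\tau)$ nonzero columns.
The condition is therefore automatic unless
\[
\sigma+\tau\leq e+f\quad\text{and}\quad\phi(\sigma)+\phi(\tau)\geq3.
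\]
The first inequality gives $\sigma<f$. Hence $(\sigma,\tau)$ is $(0,e+f)$ or $(e,f)$, and the
resulting conditions are $\Delta=0$ and $\Delta'=0$. Thus
$\mathfrak p=\sqrt{\langle\Delta,\Delta'\rangle}$.

A factor of $\Delta'$ is a semi-invariant for operations on the upper rows and on the lower rows.
As $\Delta'$ is linear in each row, a proper factorization would separate the upper variables from
the lower ones. But the Laplace expansion of $\Delta'$ along the upper rows has $|\Sigma_2|\geq2$
terms, with linearly independent upper minors and linearly independent lower minors. So $\Delta'$
is irreducible. It does not divide $\Delta$, which is nonzero, has the same degree, and involves
$\Sigma_3$.

Fix the variables outside $\Sigma_3$ at a general zero of $\Delta'$. Then $\Delta$ is a nonzero
multilinear function of the columns in $\Sigma_3$, so it has a zero at which its differential in
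those columns is nonzero. There $d\Delta$ and $d\Delta'$ are independent. Thus
$\langle\Delta,\Delta'\rangle$ is an irreducible, generically reduced complete intersection, and so
it is prime.
\end{proof}

Grade $R$ by $\mathbb Z^3$, using one coordinate for the upper entries of column $1$, one for its
lower entries, and one for all other variables. Both $\Delta$ and $\Delta'$ have degree
$(1,1,2g+e+f-1)$. So the multidegree of $R/\mathfrak p$ is
$(\theta_1+\theta_2+(2g+e+f-1)\theta_3)^2$, in which $\theta_1\theta_2$ has coefficient $2$.
Multidegrees are additive and are preserved by degeneration \cite[Chapter~8]{MS}. Hence the primes
$\langle z_{\rho1},z_{\rho'1}\rangle$, with $\rho$ upper and $\rho'$ lower, have total multiplicity
$2$ in $\init\mathfrak p$.

\begin{Claim}
At most one of these primes contains $\init\mathfrak p$.
\end{Claim}
\begin{proof}
Suppose $\langle z_{\rho1},z_{\rho'1}\rangle$ does. The element
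\[
\Theta=\Delta\,\frac{\partial\Delta'}{\partial z_{\rho'1}}
-\Delta'\,\frac{\partial\Delta}{\partial z_{\rho'1}}\in\mathfrak p
\]
is nonzero by the previous claim, and does not involve $z_{\rho'1}$. So $z_{\rho1}$ divides its lead
term. Now $\Theta$ is a quadratic expression in the maximal minors of the upper rows, with
coefficients in the lower variables, and all these minors use every column of $\Gamma$.

Straighten $\Theta$ with respect to $<_+$ \cite[Chapter~14]{MS}. Straightening preserves column
degrees, so both factors of each standard monomial still use every column of $\Gamma$. Standard
monomials have distinct diagonal lead terms. Hence the upper part of the lead term of $\Theta$ is a
product of two diagonals of such minors.

All columns of $\Sigma_1\cup\Sigma_2\cup\Sigma_3$ lie on one side of column $1$ in $<_+$. So column
$1$ has the same position in each of these minors, and all their diagonals meet it in the same row.
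This determines $\rho$. The same argument with $<_-$ determines $\rho'$.
\end{proof}

Thus one minimal prime of $\init\mathfrak p$ has multiplicity $2$, and $\init I(M_\gamma)$ is not
radical. If $\init I_\gamma$ were radical, then $I_\gamma$ would be radical. It would then equal
$I(M_\gamma)$ by Lemma~\ref{lemma:slice}, a contradiction. Finally, each generator of $I_\gamma$ has
degree at most one in each row, so its lead term is squarefree. The generators therefore cannot be
a Gr\"obner basis.\qed

\section{Expansion into $\beta$-double Schubert polynomials}

Call a $(p,q)$-clan $\delta$ {\bf terminal} if each of its first $p$ vertices is a $+$ or an opener.
As in \cite{CFXY}, form the $p\times q$ partial permutation matrix with a $1$ in position
$(i,n+1-j)$ for each arc $(i,j)$. Let $w_\delta$ be its shortest completion to a permutation. Define
\[
{\tt wt}(\delta)=\sum_{P}(-\beta)^{|P|-\ell(w_\delta)}
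\prod_{(i,j)\in P}\frac{y_i-y_{n+1-j}}{1+\beta y_i},
\]
where $P$ runs over the pipe dreams, reduced or not, with Demazure product $w_\delta$
\cite{FK,KM}.

Fix a reduced expression $w=s_{i_l}\cdots s_{i_1}$. A {\bf $w$-walk} from $\gamma$ is a sequence of
clans $\gamma=\gamma_0,\ldots,\gamma_l$ such that $\gamma_l$ is terminal and, for each $t$,
\begin{itemize}
\item $i_t$ is an ascent of $\gamma_{t-1}$; and
\item either $\gamma_t=s_{i_t}\gamma_{t-1}$, or $\gamma_t=\gamma_{t-1}$ (a {\bf pause}).
\end{itemize}
The following answers \cite[Question~2]{WY}. Its case $\beta=0$ is the expansion of \cite{CFXY}.

\begin{Theorem}\label{thm:schubert}
We have $\Upsilon^{(\beta)}_\gamma=\sum_{w\in S_n}c_{\gamma,w}\,\mathfrak S^{(\beta)}_w(X;Y)$, where
\[
c_{\gamma,w}=\sum_{\text{\rm $w$-walks from $\gamma$}}(-\beta)^{\#\text{\rm pauses}}\,
{\tt wt}(\gamma_l).
\]
\end{Theorem}
\begin{proof}
An expansion over $S_n$ with coefficients in $\mathbb Q(\beta,Y)$ exists by \cite[Section~2.2]{WY}.
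By homogeneity we may take $\beta=1$. Write $f|_{\rm id}$ for the restriction to the identity matrix,
which is the substitution $x_i=y_i/(1+y_i)$.

The value $\mathfrak S^{(1)}_v|_{\rm id}$ is $1$ if $v$ is the identity and $0$ otherwise. Also,
$\oD_r\mathfrak S^{(1)}_v$ is $\mathfrak S^{(1)}_{vs_r}-\mathfrak S^{(1)}_v$ if $vs_r<v$ and is $0$
otherwise. So the identity permutation occurs in $\oD_{i_l}\cdots\oD_{i_1}\mathfrak S^{(1)}_v$ only
when $v$ is the Demazure product of $s_{i_l},\ldots,s_{i_1}$, which is $w$. It then has coefficient
$1$. Therefore
\[
c_{\gamma,w}=\bigl(\oD_{i_l}\cdots\oD_{i_1}\Upsilon^{(1)}_\gamma\bigr)\big|_{\rm id}.
\]
By Lemma~\ref{lemma:slice} and (\ref{eqn:demazure}), $\oD_r\Upsilon^{(1)}_\delta$ is
$\Upsilon^{(1)}_{s_r\delta}-\Upsilon^{(1)}_\delta$ at an ascent and $0$ otherwise. It remains to
show that $\Upsilon^{(1)}_\delta|_{\rm id}$ is ${\tt wt}(\delta)$ for terminal $\delta$, and $0$ for
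other $\delta$.

Let $U$ be the set of matrices $\left(\begin{smallmatrix}I_p&0\\ A&I_q\end{smallmatrix}\right)$. The
map $K\times U\times B\to GL_n$ is smooth. So $M_\delta\cap U$ is reduced, and
$\Upsilon^{(1)}_\delta|_{\rm id}$ is its $K$-polynomial. By (\ref{eqn:rank}) this intersection is
empty unless $\gamma^+(p)=p$ holds for the clan $\delta$, that is, unless $\delta$ is terminal.

For terminal $\delta$ and $s\leq p\leq t$, (\ref{eqn:rank}) bounds by $\delta(s;t)$ the rank of the
part of $A$ in the rows after $t$ and the first $s$ columns. These conditions define the matrix
Schubert variety of $w_\delta$, with $A$ rotated. Conversely, the matrix in $U$ whose block $A$ has a
$1$ in position $(j,i)$ for each arc $(i,j)$, and zeros elsewhere, has type $\delta$. Its orbit under
conjugation by $K\cap B$ is dense in that matrix Schubert variety. Hence $M_\delta\cap U$ equals the
matrix Schubert variety. By \cite{FK,KM}, its $K$-polynomial is ${\tt wt}(\delta)$.
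\end{proof}

\end{document}
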